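# Labeled Rauzy classes of quadratic differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boissy and Lanneau proved that extended Rauzy classes of generalized permutations, taken up to relabeling, correspond to components of strata of quadratic differentials. We show that this bijection holds without the quotient by relabeling. We also classify the labeled, non-extended Rauzy classes. The relabelings produced by Rauzy induction form the full symmetric group if some singularity other than the root has even order, and the alternating group otherwise. In the second case an explicit Pfaffian separates the two classes. Finally, we determine the image of the fundamental group of a labeled Rauzy diagram in that of the rooted stratum.

## 1. Introduction

### 1.1. Setting

Fix an ordered alphabet $\mathcal A$ of $d$ letters. A *generalized permutation* $\pi=(U\,/\,V)$ is a pair of words, the top and bottom rows, in which every letter occurs twice in total. As in [BL], we always require that **each row contain both occurrences of some letter**. This is the case of quadratic differentials that are not squares, and it forces $d\ge3$.

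In a *top move*, the last letter $w$ of the top row is the winner and the last letter $l\ne w$ of the bottom row is the loser. The loser is removed and reinserted next to the other occurrence of $w$. It goes just after that occurrence if it is in the bottom row, and just before it if it is in the top row. The move is defined when the result is again a generalized permutation. *Bottom moves* are defined by exchanging the roles of the rows. We write $U^*$ for the reversal of a word $U$, and set $s(U/V)=(V^*/U^*)$.

A generalized permutation is *irreducible* if it has a suspension (see §2). Its suspensions lie in a connected component $\mathcal C(\pi)$ of a stratum. They have a distinguished singularity, the *root*, whose order we denote by $k(\pi)$. Marked points are allowed and count as singularities of order $0$.

On irreducible generalized permutations, the moves generate an equivalence relation $\sim$. Its classes are the *labeled Rauzy classes*. Allowing also $\pi\mapsto s\pi$, when $s\pi$ is irreducible, gives the *labeled extended Rauzy classes*. Passing to the quotient by the relabeling action of $\mathrm{Sym}(\mathcal A)$ gives the *reduced* classes. Put
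$$G(\pi)=\{f\in \mathrm{Sym}(\mathcal A): f\pi\sim\pi\}.$$
Relabeling commutes with moves, so $G(\pi)$ is a group that depends only on the labeled class. Its order is the degree of the labeled Rauzy diagram over the reduced one.

### 1.2. Previous results

- Boissy and Lanneau [BL, Theorem D and Appendix B] proved that reduced extended classes correspond bijectively to components of strata. They note that their proof needs the quotient by relabeling.
- Boissy [B1, Corollary B] proved that $\pi$ and $\pi'$ lie in the same reduced Rauzy class if and only if $\mathcal C(\pi)=\mathcal C(\pi')$ and $k(\pi)=k(\pi')$.
- For *Abelian* differentials, Boissy [B2] determined the labeled Rauzy classes by identifying labels with horizontal separatrices. Fickenscher [F] treated the labeled extended classes.
- Bell, Delecroix, Gadre, Gutiérrez-Romo and Schleimer [BDGGS] proved that the fundamental group of a reduced Rauzy diagram surjects onto that of the rooted stratum component. For labeled diagrams this gives an image of finite index.

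To my knowledge, the labeled classes of quadratic differentials had not been determined. I recall from [B2] the remark that its method has no quadratic analogue, and that computer experiments suggest $|G(\pi)|\in\{d!,\,d!/2\}$. Theorem 2 proves this dichotomy and decides which case occurs.

### 1.3. New results

**Theorem 1.** *Two irreducible generalized permutations on $\mathcal A$ lie in the same labeled extended Rauzy class if and only if they define the same component of a stratum.*

Identify each letter with the corresponding coordinate form on $\mathbb R^{\mathcal A}$. Let $v_1,\dots,v_{2d}$ be the letters of the bottom row from left to right, followed by the negatives of the letters of the top row from right to left. Put
$$\ell_\pi=\sum_i v_i,\qquad \Omega_\pi=\sum_{i<j}v_i\wedge v_j .$$
Define $\operatorname{pf}(\pi)\in\{-1,0,1\}$ as the sign of the top-degree form $\Omega_\pi^{d/2}$ if $d$ is even, and of $\ell_\pi\wedge\Omega_\pi^{(d-1)/2}$ if $d$ is odd. Clearly $\operatorname{pf}(f\pi)=\operatorname{sgn}(f)\operatorname{pf}(\pi)$.

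**Theorem 2.** *Let $\pi,\pi'$ be irreducible generalized permutations on $\mathcal A$.*

1. *If some singularity other than the root has even order, then $G(\pi)=\mathrm{Sym}(\mathcal A)$ and $\operatorname{pf}(\pi)=0$.*
2. *Otherwise $G(\pi)=\mathrm{Alt}(\mathcal A)$ and $\operatorname{pf}(\pi)=\pm1$.*
3. *We have $\pi\sim\pi'$ if and only if $\mathcal C(\pi)=\mathcal C(\pi')$, $k(\pi)=k(\pi')$ and $\operatorname{pf}(\pi)=\operatorname{pf}(\pi')$.*

For example, in $\mathcal Q(2,-1,-1)$ the degree is $12$ if the root is the zero, and $24$ if it is a pole.

A *prong* is a germ of a horizontal ray at a singularity. A *rooted surface* is a surface with a chosen prong. Let $\mathcal M$ be the component of the space of rooted surfaces containing the suspensions of $\pi$, and let $\mathcal D$ be the reduced Rauzy diagram. In §2 we recall the natural homomorphisms
$$\Phi:\pi_1(\mathcal D)\to\pi_1(\mathcal M),\qquad r:\pi_1(\mathcal D)\to \mathrm{Sym}(\mathcal A),\qquad \varepsilon:\pi_1(\mathcal M)\to\{\pm1\}.$$
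Here $r$ is the relabeling along a loop, and $\varepsilon$ is the determinant of the monodromy in period coordinates.

**Theorem 3.** *The image of $(\Phi,r)$ is $\{(g,f):\varepsilon(g)=\operatorname{sgn}f\}$. In particular, the image in $\pi_1(\mathcal M)$ of the fundamental group of the labeled Rauzy diagram is exactly $\ker\varepsilon$. It has index $2$ in case 1 of Theorem 2, and index $1$ in case 2.*

Thus every even relabeling comes from a loop that is null-homotopic in $\mathcal M$. For Abelian differentials, in contrast, the labels define a covering of the rooted stratum [B2].

The odd relabelings come from the following result. Its proof is uniform over all components, including the hyperelliptic and exceptional ones.

**Theorem 4.** *Let $S$ be a non-square quadratic differential with at most simple poles, and let $p$ be a singularity of even order. There is a loop in the stratum, based at $S$, that turns the prongs at $p$ through an odd multiple of $180^\circ$ and returns every other prong to itself.*

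## 2. Preliminaries

### 2.1. Suspensions and quoted results

Let $E_\pi=\ker\ell_\pi$, and let $\Lambda(\pi)\neq\emptyset$ be the set of positive vectors in $E_\pi$. Let $T(\pi)\subset E_\pi$ be the set of vectors whose proper initial sums are positive along the top row and negative along the bottom row. The convex set of *suspension data* is $P(\pi)=\Lambda(\pi)+iT(\pi)$. Irreducibility means $P(\pi)\ne\emptyset$.

A datum $\zeta\in P(\pi)$ defines a rooted surface $S_\pi(\zeta)$, and $\zeta$ gives period coordinates on $\mathcal M$. Draw the two rows as broken lines starting at $0$, with side vectors $\zeta_\alpha$. When these lines bound a polygon, $S_\pi(\zeta)$ is obtained by gluing its sides in pairs. The chosen prong points to the right from the left vertex.

For a move $\pi\to\pi'$, let $B$ be the linear map replacing $\zeta_w$ by $\zeta_w-\zeta_l$. By [BL, §2],
$$B^{-1}\Lambda(\pi')\subset\Lambda(\pi),\qquad B\,T(\pi)\subset T(\pi'),\qquad S_\pi(\zeta)=S_{\pi'}(B\zeta)\ \text{ on } P(\pi)\cap B^{-1}P(\pi').$$
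In particular, moves preserve irreducibility. Labeled Rauzy diagrams are strongly connected [BL, Proposition 6.1], so forward moves alone also give the relation $\sim$.

A loop $\gamma$ in $\mathcal D$, with arrows traversed in either direction, lifts to a walk from $\pi$ to a relabeling $r(\gamma)\pi$. The image of $r$ is $G(\pi)$.

The walk also defines a loop $\Phi(\gamma)$ in $\mathcal M$. One travels inside the charts $P(\cdot)$ and changes chart inside the sets $P(\pi)\cap B^{-1}P(\pi')$. All these sets are nonempty and convex, so the homotopy class is well defined. The Teichmüller flow preserves each chart, so this agrees with the definition by flow segments in [BDGGS].

We use the following three results.

**(R1)** The classifications of reduced extended classes [BL] and reduced Rauzy classes [B1] stated in §1.2.

**(R2)** Every component of a stratum contains a surface whose horizontal foliation consists of one cylinder [L]. Marked points can be slid to the boundary of this cylinder.

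**(R3)** The homomorphism $\Phi$ is surjective [BDGGS].

For a surface as in (R2), nontrivial holonomy forces some saddle connection to appear twice on one boundary circle. The two circles have equal length, so this happens on both.

### 2.2. Two invariant forms

**Lemma 2.1.** *For every move $\pi\to\pi'$ we have $B^*\ell_{\pi'}=\ell_\pi$ and $B^*\Omega_{\pi'}=\Omega_\pi$. Hence $\operatorname{pf}(\pi')=\operatorname{pf}(\pi)$.*

*Proof.* Associate to any string of linear forms the pair $(\sum v_i,\ \sum_{i<j}v_i\wedge v_j)$. Replacing a substring by another with the same pair does not change the pair of the whole string.

Put $w'=w-l$. After pulling back by $B$, a top move makes one of the replacements
$$(w,M,l,-w)\to(w',l,M,-w'),\qquad (l,-w,M,-w)\to(-w',M,-w',-l).$$
Let $(\mu,\Omega_M)$ be the pair of the string $M$. Both sides of the first replacement have pair
$$\bigl(\mu+l,\ \Omega_M+\mu\wedge l+2w\wedge(\mu+l)\bigr).$$
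Both sides of the second have pair
$$\bigl(\mu+l-2w,\ \Omega_M+l\wedge(\mu-2w)\bigr).$$
Exchanging the rows negates both $\ell$ and $\Omega$, which handles bottom moves. The last assertion follows from $\det B=1$. ∎

### 2.3. The determinant character

Let $(\hat S,\omega)$ be the orientation double cover of $S$, and let $\hat\Sigma$ be the preimage of the singularities. Period coordinates identify $E_\pi$ with the anti-invariant cohomology $\mathbf H=H^1(\hat S,\hat\Sigma;\mathbb R)^-$. By definition, $\varepsilon$ is the determinant of the monodromy on $\mathbf H$.

Since $\hat S$ is connected, there is an exact sequence
$$0\to H^0(\hat\Sigma;\mathbb R)^-\to\mathbf H\to H^1(\hat S;\mathbb R)^-\to0. \tag{1}$$
The monodromy on the right-hand term is symplectic, so it has determinant $1$. The left-hand term has one basis vector, defined up to sign, for each singularity of even order. Exchanging the two preimages of that singularity negates the vector. Therefore **$\varepsilon$ is the determinant of the signed permutation induced on the singularities of even order.**

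A prong at such a singularity selects one of its two preimages: the one at which the lifted prong points in the positive direction of $\omega$. Consecutive prongs select different preimages.

**Lemma 2.2.** *For every $\gamma\in\pi_1(\mathcal D)$ we have $\varepsilon(\Phi(\gamma))=\operatorname{sgn}r(\gamma)$.*

*Proof.* Multiply the matrices $B^{\pm1}$ along the lifted walk, and then the permutation matrix identifying $r(\gamma)\pi$ with $\pi$. The product has determinant $\operatorname{sgn}r(\gamma)$. By Lemma 2.1 it preserves the nonzero form $\ell_\pi$, so its restriction to $E_\pi$ has the same determinant. This restriction is the change of period coordinates along $\Phi(\gamma)$. ∎

## 3. Even relabelings and extended classes

Call a generalized permutation *standard* if it has the form $(Ua\,/\,aV)$, where $a$ is a letter. Top moves then permute $V$ cyclically.

**Lemma 3.1.** *Standard generalized permutations are irreducible, and every labeled Rauzy class contains one.*

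*Proof.* Take $\lambda\in\Lambda(\pi)$. Let $\tau_a=-1$ and let all other coordinates of $\tau$ vanish. Then $\lambda+i\tau$ describes a parallelogram, and $\lambda+i(\tau+\eta\lambda)$ is a suspension datum for small $\eta>0$.

Given $\mathcal C$ and $k$, take a one-cylinder surface in $\mathcal C$. Draw it with a singularity of order $k$ on the upper boundary. Cut the cylinder along a segment $a$ running down and to the right from this singularity to a singularity on the lower boundary. This gives a parallelogram as above. Its standard permutation has component $\mathcal C$ and root order $k$. By (R1), every labeled class with these data contains a relabeling of it. ∎

By repeating a move with the same winner, one can carry a terminal word $Wl$ of the losing row. It lands as $Wl$ just after the other occurrence of the winner, or as $lW^*$ just before it, according to the two cases in the definition of a move. We call this a *block move*.

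Let $\mathcal B\subset\mathcal A$ contain the last letters of both rows of $\pi$. If deleting all letters outside $\mathcal B$ leaves a generalized permutation $\sigma$, we say that $\pi$ *has pattern* $\sigma$.

**Lemma 3.2.** *If $\pi$ has pattern $\sigma$ and $\sigma\to\sigma'$ is a move, then a block move takes $\pi$ to a permutation with pattern $\sigma'$.*

*Proof.* Carry the loser together with the maximal word of letters outside $\mathcal B$ that precedes it. After each single move, the restriction to $\mathcal B$ is $\sigma'$. Hence each row still contains a repeated letter, and all these moves are defined. ∎

This device is in the spirit of the simple extensions of Avila–Viana [AV] and Gutiérrez-Romo [G].

Suppose that $\pi$ has pattern $(bba\,/\,acc)$. Apart from a prefix in each row, it has the form $\sigma_0$ below, for some possibly empty words $X,Y,Z,W$. Six block moves, alternately bottom and top, leave the prefixes in place and give
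$$
\begin{aligned}
\sigma_0&=(b\,X\,b\,W a\ /\ a\,Y^*c\,Z^*c),\\
\sigma_1&=(b\,X\,b\ /\ a\,Y^*a\,W^*c\,Z^*c),\\
\sigma_2&=(c\,Z\,b\,X\,b\ /\ a\,Y^*a\,W^*c),\\
\sigma_3&=(c\,X\,b\,Z\,b\ /\ a\,Y^*a\,W^*c),\\
\sigma_4&=(c\,X\,c\,W b\,Z\,b\ /\ a\,Y^*a),\\
\sigma_5&=(c\,X\,c\,W b\ /\ b\,Z^*a\,Y^*a),\\
\sigma_6&=(c\,X\,c\,W b\ /\ b\,Y^*a\,Z^*a).
\end{aligned}\tag{2}
$$
The permutation $\sigma_6$ is $\sigma_0$ relabeled by $a\mapsto b\mapsto c\mapsto a$. So **if an irreducible $\pi$ has pattern $(bba/acc)$, then $G(\pi)$ contains the 3-cycle $(a\,b\,c)$.**

**Proposition 3.3.** *For every irreducible $\pi$ we have $G(\pi)\supset\mathrm{Alt}(\mathcal A)$. Moreover, the labeled class of $\pi$ contains a permutation of the form $\sigma_0$ with empty prefixes.*

*Proof.* We may assume $\pi=(Ua/aV)$. Let $b$ be any letter occurring twice in $U$, and $c$ any letter occurring twice in $V$. Rotating $V$ produces the pattern $(bba/acc)$. So $G(\pi)$ contains a 3-cycle on $\{a,b,c\}$.

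Let $e$ occur in both $U$ and $V$. The restriction of $U$ to $\{b,e\}$ is $ebb$, $beb$ or $bbe$. Rotate $V$ to obtain the first pattern in the corresponding line below, and apply Lemma 3.2:
$$
\begin{aligned}
&(ebba/acce)\xrightarrow{\rm bot}(eabb/acce)\xrightarrow{\rm bot}(ebab/acce)\xrightarrow{\rm top}(eebab/acc)\xrightarrow{\rm bot}(eeba/abcc),\\
&(beba/acce)\xrightarrow{\rm bot}(beab/acce)\xrightarrow{\rm top}(ebeab/acc)\xrightarrow{\rm bot}(ebea/abcc),\\
&(bbea/aecc)\xrightarrow{\rm bot}(bbe/aeacc).
\end{aligned}
$$
The first two lines end with permutations of pattern $(eea/acc)$, and the third with pattern $(bbe/ecc)$. In each case $G(\pi)$ contains a 3-cycle moving both $e$ and $c$.

The supports of the 3-cycles found form a connected hypergraph on $\mathcal A$. Such a family generates $\mathrm{Alt}(\mathcal A)$.

For the last assertion, suppose first that the first letter of $U$ occurs twice in $U$. Take it as $b$ and rotate $V$. Otherwise take it as $e$ and follow the first line above. Those block moves insert nothing at the beginning of a row. They therefore end at a permutation with pattern $(eea/acc)$ whose rows begin with $e$ and $a$. ∎

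**Proof of Theorem 1.** By (R1) and Proposition 3.3, it suffices to produce one odd relabeling in each labeled extended class.

Start with $\sigma_0$ with empty prefixes. Keep $W$ fixed, and write $\sigma_j[X,Y,Z]$ for the permutations in (2). For every ordering of $X,Y,Z$ they are irreducible, because $\sigma_0$ is standard. Top block moves give
$$\sigma_0[X,Y,Z]\to\sigma_0[X,Z,Y],\qquad \sigma_2[X,Y,Z]\to\sigma_4[Z,Y,X].$$
Hence all the $\sigma_j$, for all six orderings, lie in one labeled Rauzy class. On the other hand,
$$s\,\sigma_1[X,Y,Z]=(c\,Z\,c\,W a\,Y a\ /\ b\,X^*b)=(a\ b)\,\sigma_4[Z,X,Y].$$
So the labeled extended class contains both $\sigma_4[Z,X,Y]$ and its relabeling by the transposition $(a\ b)$. ∎

## 4. Turning the prongs at an even singularity

This section proves Theorem 4. We use a move on one-cylinder surfaces that rotates a set of saddle connections through a half-turn. For related constructions see [KZ, MZ, B3].

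### 4.1. One-cylinder diagrams

A *diagram* is a triple $\Gamma=(H,\iota,\varphi)$, where:

- $H$ is a finite set of *sides*;
- $\iota$ is a fixed-point-free involution of $H$, whose orbits are the *edges*;
- $\varphi$ is a permutation of $H$ with exactly two cycles, the *faces*, each of which contains a whole edge.

Put $\rho=\rho_\Gamma=\varphi\circ\iota$. Its cycles are the *vertices*. A vertex is *even* if it has even length.

Choose vectors $z_h=z_{\iota h}\in\mathbb C$ whose sums over the two faces equal the same real number $L>0$. Each face gives a closed broken line in a copy of $\mathbb C/L\mathbb Z$. Suppose that both lines are embedded. Take the region above each line, up to a large height. Glue the two top circles together, and glue each side $h$ to $\iota h$, always by maps $z\mapsto -z+\text{const}$.

When all $z_h$ are positive reals, we obtain the one-cylinder surfaces *of type* $\Gamma$. They form a connected family. We label their prongs by $H$, assigning to each side its initial germ. Then $\rho$ sends each prong to the next one clockwise. A vertex of length $\kappa$ is a singularity of order $\kappa-2$.

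A bijection between the sides of $\Gamma$ and $\Gamma'$ is *realizable* if it is the transport of prongs along a path in the stratum, from a surface of type $\Gamma$ to one of type $\Gamma'$. Such a bijection conjugates $\rho_\Gamma$ to $\rho_{\Gamma'}$. Compositions of realizable bijections are realizable. Rotating the whole surface through a half-turn realizes $\rho$.

A union of edges $I\subset H$ is *removable* if each face contains an edge disjoint from $I$. Erasing $I$ from the faces then gives a diagram $\Gamma/I$.

For $h\notin I$, let $w_h$ be the maximal string of sides in $I$ immediately preceding $h$. The faces are concatenations of blocks $w_hh$. Define $\Gamma^I$ by replacing every block $w_hh$ by $h\,w_{\iota h}$. Define a permutation $\beta_I$ of $H$ by
$$\beta_I=\mathrm{id}\ \text{ on } I,\qquad \beta_I=\rho_{\Gamma/I}\ \text{ on } H\setminus I.$$
In other words, $\Gamma^I$ is obtained by moving each string $w_h$ from just before $h$ to just before $\beta_I(h)$. Note that $\Gamma^\emptyset=\Gamma$ and $\beta_\emptyset=\rho$.

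**Lemma 4.1.** *The bijection $\beta_I:\Gamma\to\Gamma^I$ is realizable.*

*Proof.* Consider vector data for $\Gamma$ in which all sides in $I$ have the same vector $\xi\ne0$ with $\operatorname{Re}\xi\ge0$, and all other vectors have positive real part. The broken lines are then embedded.

There is such a datum $z$ with $\xi=-i$, because the face sums can be adjusted using one edge outside $I$ in each face. Join $z$ linearly to a positive real datum with $\xi=1$. The cone angles vary continuously in a discrete set, so this is a path in the stratum. Along it, the prong labeled $h$ is obtained by turning the initial germ of the side $h$ through the angle $-\arg z_h$.

Define a datum $z'$ for $\Gamma^I$ by
$$z'_x=i\quad(x\in I),\qquad z'_h=z_h-i\bigl(|w_h|+|w_{\iota h}|\bigr)\quad(h\notin I),$$
where $|w|$ is the length of the string $w$. The block $w_hh$ for $z$ and the block $hw_{\iota h}$ for $z'$ have the same total vector. Thus $z'$ has the same face sums as $z$. It is joined in the same way to a positive real datum for $\Gamma^I$.

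We claim that $z$ and $z'$ define the same surface. Place corresponding blocks so that they have the same initial point $A_h$ and the same final point $A'_h$. Use the same top circles and the same gluing between them. Cut both surfaces along the top circle and along the vertical segments rising from the block endpoints.

The piece above each block is a trapezoid with base $h$. Gluing the trapezoids of $h$ and $\iota h$ along their bases gives a rectangle of width $\operatorname{Re}z_h$. Write $w_h=x_1\cdots x_n$. In both surfaces, the left side of this rectangle, read downward in the chart of $h$, consists of
$$\text{the cut above }A_h,\qquad x_1,\dots,x_n,\qquad \text{the cut above }A'_{\iota h}.$$
The right side has the same description with $h$ and $\iota h$ exchanged. So the two surfaces consist of the same rectangles with the same gluings, which proves the claim.

Consider the $n+1$ prongs entering this rectangle from its left side, listed from top to bottom. For $z$ their labels are $x_1,\dots,x_n,h$. For $z'$ their labels are $h,\iota x_1,\dots,\iota x_n$. Hence the following bijection $\theta$ is realizable: it sends the first side of the block $w_hh$ to $h$, and it sends $\varphi(x)$ to $\iota x$ for $x\in I$.

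For $x\in I$ we get $\theta\rho(x)=\theta\varphi(\iota x)=x$. For $h\notin I$, the side $\rho(h)$ is the first side of the block ending in $\rho_{\Gamma/I}(h)$, so $\theta\rho(h)=\rho_{\Gamma/I}(h)$. Thus $\beta_I=\theta\rho$ is realizable. ∎

### 4.2. Induction on the number of edges

A *transition* is a composition of maps $\beta_I$ between successive diagrams. Let $M(\Gamma)$ be the set of transitions from $\Gamma$ to itself that preserve each vertex. These permutations commute with $\rho$, so they act on each vertex $p$ by a power of $\rho$. Thus $M(\Gamma)$ is a subgroup of
$$K(\Gamma)=\prod_p\mathbb Z/|p|\mathbb Z .$$
Reduction modulo $2$ gives a homomorphism
$$\chi_\Gamma:M(\Gamma)\to K(\Gamma)/2K(\Gamma)=\mathbb F_2^{\{\text{even vertices}\}}.$$
If $\chi_\Gamma$ is onto, then $M(\Gamma)$ has odd index in $K(\Gamma)$ and contains its Sylow 2-subgroup. In that case:

$(*)$ For each even vertex $p$, some element of $M(\Gamma)$ is an odd power of $\rho$ on $p$ and the identity elsewhere.

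**Proposition 4.2.** *The map $\chi_\Gamma$ is onto for every diagram $\Gamma$.*

*Proof.* We use induction on the number of edges. If there are two edges, then $\varphi=\iota$ and $\rho=\mathrm{id}$, so there are no even vertices. Suppose that there are more than two edges. Then some edge is removable.

*Step 1: lifting transitions.* Let $e=\{x,\iota x\}$ be any removable edge, and put $\Delta=\Gamma/e$. The diagram $\Gamma$ is obtained from $\Delta$ by inserting $x$ before a side $u$ and $\iota x$ before a side $v$. If $u=v$, name the sides of $e$ so that $x$ comes first. Write $\Gamma=\Delta[u,v]$.

If $I$ is removable in $\Delta$, the definitions give
$$\Delta[u,v]^{I\cup e}=\Delta^I[\beta_Iu,\beta_Iv],$$
and $\beta_{I\cup e}$ is $\beta_I$ extended by the identity on $e$. So every transition $g:\Delta\to\Delta'$, extended by the identity on $e$, is a transition $\Delta[u,v]\to\Delta'[gu,gv]$.

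*Step 2: what failure would imply.* Let $p$ be an even vertex of $\Gamma$ disjoint from $e$. It is also a vertex of $\Delta$, and it contains neither $u$ nor $v$. By induction $(*)$ holds for $\Delta$. The element it provides for $p$ fixes $u$ and $v$, so it lifts to $M(\Gamma)$.

The image of $\chi_\Gamma$ therefore contains the basis vector of every even vertex disjoint from $e$. It also contains $\chi_\Gamma(\rho)=(1,\dots,1)$. So $\chi_\Gamma$ is onto unless $e$ joins two distinct even vertices $p,q$. In that case its image contains the hyperplane $\{t_p=t_q\}$. Distinct pairs $\{p,q\}$ give distinct hyperplanes, and two distinct hyperplanes span the whole space. We have shown the following for every diagram with this number of edges.

$(**)$ If $\chi$ is not onto, then all removable edges join the same two distinct even vertices.

*Step 3: an antipodal configuration.* Assume that $\chi_\Gamma$ is not onto. Fix $e$ and write $\Gamma=\Delta[u,v]$ as above. From now on, $\rho$ and $\varphi$ refer to $\Delta$.

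If $u$ and $v$ lay in different vertices of $\Delta$, both sides of $e$ would lie in one vertex of $\Gamma$. If $u=v$, one side of $e$ would form a vertex of length one. Both cases contradict $(**)$. Hence $v=\rho^ju$ in a vertex $Q$ of $\Delta$ of length $\kappa$, with $0<j<\kappa$. The two vertices of $\Gamma$ meeting $e$ are
$$(\iota x,u,\rho u,\dots,\rho^{j-1}u)\quad\text{and}\quad(x,\rho^ju,\dots,\rho^{\kappa-1}u).$$
Both are even, so $j$ is odd and $\kappa$ is even. Identify $Q$ with $\mathbb Z/\kappa\mathbb Z$ so that $\rho$ adds $1$.

By Step 1, the diagrams $\Gamma_t=\Delta[\rho^tu,\rho^tv]$ are joined to $\Gamma$ by mutually inverse transitions, namely lifts of powers of $\rho$. So no $\chi_{\Gamma_t}$ is onto, and $(**)$ applies to every $\Gamma_t$.

Let $e'$ be a removable edge of $\Delta$. It is removable in each $\Gamma_t$, so there it joins the same two vertices as $e$. Thus both sides of $e'$ lie in $Q$, and every arc of $j$ consecutive elements of $Q$ contains exactly one of them. Counting over the $\kappa$ arcs gives $\kappa=2j$. Any two non-antipodal points lie in a common arc of length $j$, so the two sides of $e'$ differ by $j$.

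*Step 4: contradiction.* Choose one whole edge in each face of $\Delta$, and let $I$ be the union of all the other edges. Each edge in $I$ is removable. By Step 3 we have $I\subset Q$, and for $y\in I$,
$$\varphi(y)=\rho(\iota y)=y+j+1 .$$
So $\varphi(y)$ lies in $Q$ and has the same parity as $y$.

If $I=Q$, then $I$ is $\varphi$-invariant and contains a whole face, contrary to the choice of $I$. So there is a side $h\in Q\setminus I$. The side $\rho_{\Delta/I}(h)$ is the first term outside $I$ in the sequence
$$\rho h,\ \varphi\rho h,\ \varphi^2\rho h,\ \dots$$
It therefore lies in $Q$ and has parity opposite to that of $h$. But $\Delta/I$ has only two edges, so $\rho_{\Delta/I}(h)=h$. This is a contradiction. ∎

**Proof of Theorem 4.** By (R2), we can join $S$ to a surface of some type $\Gamma$. Proposition 4.2 gives $(*)$ for $\Gamma$. By Lemma 4.1, the resulting element of $M(\Gamma)$ is realized by a loop. Conjugate this loop by the path from $S$. ∎

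## 5. Proof of Theorem 2

By Proposition 3.3, $G(\pi)$ is $\mathrm{Alt}(\mathcal A)$ or $\mathrm{Sym}(\mathcal A)$. By Lemma 2.2 and (R3), it is $\mathrm{Sym}(\mathcal A)$ exactly when $\varepsilon$ is nontrivial.

**Part 1.** Let $p$ be a singularity of even order other than the root. The loop of Theorem 4 fixes the chosen prong at the root, so it is a loop in $\mathcal M$. It exchanges the two preimages of $p$ and fixes those of every other singularity. By §2.3 it has $\varepsilon=-1$. Hence $G(\pi)=\mathrm{Sym}(\mathcal A)$. For an odd relabeling $f$, Lemma 2.1 now gives $\operatorname{pf}(\pi)=\operatorname{pf}(f\pi)=-\operatorname{pf}(\pi)$.

**Part 2.** The left-hand term of (1) is either zero or the line corresponding to the root. In the latter case the chosen prong selects a preimage of the root, so the monodromy on this line is trivial. Hence $\varepsilon=1$ and $G(\pi)=\mathrm{Alt}(\mathcal A)$.

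To prove that $\operatorname{pf}(\pi)\neq0$, we may assume that $\pi$ is standard. For $\lambda+i\tau$ in a nonempty open subset of $P(\pi)$, the rows bound a polygon. The shoelace formula gives
$$\Omega_\pi(\lambda,\tau)=2\operatorname{Area}(S)=\int_{\hat S}\operatorname{Re}\omega\wedge\operatorname{Im}\omega .$$
By bilinearity, $\Omega_\pi|_{E_\pi}$ is the pullback of the intersection form on $H^1(\hat S;\mathbb R)^-$. Its kernel is therefore the left-hand term of (1).

If all orders are odd, then $\Omega_\pi$ is nondegenerate on $E_\pi=\ker\ell_\pi$. So $d$ is odd and $\ell_\pi\wedge\Omega_\pi^{(d-1)/2}\ne0$.

Now suppose that the root is the only singularity of even order. Then the kernel is a line, so $d$ is even. Lift the polygon to the sheet of $\hat S$ on which $\omega=dz$. Let $\delta$ be the anti-invariant function on $\hat\Sigma$ equal to $1$ at the left vertex. Let $\delta_0,\dots,\delta_{2d}$ be its values at the vertices in counterclockwise order, starting and ending at the left vertex, so $\delta_0=\delta_{2d}=1$.

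The kernel is spanned by the coboundary $\nu$ of $\delta$, for which $v_j(\nu)=\delta_j-\delta_{j-1}$. As linear forms on $\mathbb R^{\mathcal A}$,
$$\Omega_\pi(\nu,\cdot)=\sum_j\Bigl(\sum_{i<j}v_i(\nu)-\sum_{i>j}v_i(\nu)\Bigr)v_j=\sum_j(\delta_{j-1}+\delta_j)v_j-2\ell_\pi .$$
The last sum cancels in pairs:

- Two sides with the same letter in different rows have opposite forms $v_j$ and the same endpoints in $\hat S$.
- Two sides with the same letter in the same row have equal forms $v_j$, and the deck involution maps the endpoints of one to those of the other.

Hence $\Omega_\pi(\nu,\cdot)=-2\ell_\pi$. Any vector in the kernel of $\Omega_\pi$ on $\mathbb R^{\mathcal A}$ must then lie in $E_\pi$, so it is a multiple of $\nu$. The same formula shows that it is zero. Thus $\Omega_\pi^{d/2}\ne0$.

**Part 3.** The three invariants are constant on labeled classes. Conversely, suppose that they agree for $\pi$ and $\pi'$. By (R1), $\pi'\sim f\pi$ for some $f$. In case 1 we have $f\in G(\pi)$. In case 2, equality of the nonzero Pfaffians forces $f$ to be even, so again $f\in G(\pi)$. Therefore $\pi'\sim\pi$. ∎

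## 6. Proof of Theorem 3

By Proposition 3.3, we may take the base point to be $\sigma_0$ in (2), with empty prefixes. A bottom block move also takes $\sigma_3$ back to $\sigma_2$, and a top block move takes $\sigma_6$ back to $\sigma_5$. Let $\gamma$ be the loop in $\mathcal D$ given by the walk
$$\sigma_0\to\sigma_1\to\sigma_2\leftarrow\sigma_3\to\sigma_4\to\sigma_5\leftarrow\sigma_6 .$$
Then $r(\gamma)=(a\,b\,c)$.

**Lemma 6.1.** *The loop $\Phi(\gamma)$ is null-homotopic.*

*Proof.* In formulas, let a word stand for the sum of its coordinates, and put $m=a+b-c+W-Z$. Along the walk only the coordinates labeled $a,b,c$ change. Their successive values are
$$
\begin{aligned}
(a,b,c)&\mapsto(a,b,c-a-W)\mapsto(a,m,c-a-W)\mapsto(a,m,b)\\
&\mapsto(a,a-c-Z,b)\mapsto(c,a-c-Z,b)\mapsto(c,a,b).
\end{aligned}
$$
The total map is the relabeling that identifies $\sigma_0$ with $\sigma_6$. So the two halves of $\gamma$, viewed as paths from $\sigma_0$ to $\sigma_3$ in $\mathcal D$, induce the same linear map $J:(a,b,c)\mapsto(a,m,b)$. We construct a homotopy between their images in $\mathcal M$.

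Call $\lambda+i\tau\in\Lambda(\sigma)+iE_\sigma$ *embedded* if its top line lies strictly above its bottom line away from their endpoints. Such a datum defines a rooted surface $S_\sigma(\lambda+i\tau)$ by gluing the polygon, even if it is not a suspension datum. The chosen prong is obtained by turning the first top side through minus its argument. For fixed $\lambda$, being embedded is a convex condition on $\tau$. It is preserved by the shears $\tau\mapsto\tau+\eta\lambda$.

Let $\lambda$ lie in the convex set $\Lambda=\Lambda(\sigma_0)\cap J^{-1}\Lambda(\sigma_3)$. For $0\le t\le1$, let $\tau_t\in E_{\sigma_0}$ have coordinates $(a,b,c)=(t-1,t,t)$, and all others zero. Then $J\tau_t$ has coordinates $(t-1,t-1,t)$.

The datum $\lambda+i\tau_0$ for $\sigma_0$ and the datum $J(\lambda+i\tau_1)$ for $\sigma_3$ are parallelograms. At $t=1/2$ the heights of the vertices are as follows.

| | endpoints | other top vertices | other bottom vertices |
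|---|---|---|---|
| $\sigma_0$ | $0,\ 1/2$ | $\ge1/2$ | $\le0$ |
| $\sigma_3$ | $0,\ -1/2$ | $\ge0$ | $\le-1/2$ |

In both cases the segment joining the endpoints separates the two lines, so both data are embedded. By convexity, $\lambda+i\tau_t$ is embedded for $\sigma_0$ when $t\le1/2$, and its image under $J$ is embedded for $\sigma_3$ when $t\ge1/2$.

At $t=1/2$ the two rooted surfaces coincide. To see this, cut the polygon of $\sigma_0$ along the diagonal from the start of the second $b$ to the end of the first $c$. This diagonal has vector $m$. It lies in the part of the polygon between heights $0$ and $1/2$, which is a trapezoid. Rotate the right-hand piece through a half-turn and glue it back along $c$. The resulting polygon has rows
$$(b\,X\,m\,Z\,m\ /\ a\,Y^*a\,W^*b).$$
This is the polygon of $\sigma_3$ with datum $J(\lambda+i\tau_{1/2})$, and the left vertex is untouched.

Let $\lambda'$ be the pullback to $\sigma_0$ of a point of $\Lambda(\sigma_2)$. Let $\lambda''$ be the pullback of a point of $\Lambda(\sigma_5)$. Inverse moves preserve positivity, so both lie in $\Lambda$. For $\lambda\in[\lambda',\lambda'']$ and a small fixed $\eta>0$, put
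$$\zeta(\lambda,t)=\lambda+i\bigl(\tau_t+\eta(1-2t)\lambda\bigr),\qquad
F(\lambda,t)=\begin{cases}S_{\sigma_0}(\zeta(\lambda,t)),&t\le1/2,\\ S_{\sigma_3}(J\zeta(\lambda,t)),&t\ge1/2.\end{cases}$$
This is a continuous map into $\mathcal M$. As in Lemma 3.1, we have $\zeta(\lambda,0)\in P(\sigma_0)$ and $J\zeta(\lambda,1)\in P(\sigma_3)$.

Write the segment $\zeta(\lambda',\cdot)$ in the coordinates of $\sigma_2$. Its endpoints lie in $P(\sigma_2)$, since they come from $P(\sigma_0)$ and $P(\sigma_3)$ by forward moves and have positive real part. So the whole segment lies in $P(\sigma_2)$, and its image in $\mathcal M$ represents the first half of $\Phi(\gamma)$.

This image has the same initial point and the same development in period coordinates as $F(\lambda',\cdot)$. The two paths are therefore equal. In the same way, using $P(\sigma_5)$, the path $F(\lambda'',\cdot)$ represents the other half. Thus $F$ is the required homotopy. ∎

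**Proof of Theorem 3.** The group $N=r(\ker\Phi)$ is normal in $G(\pi)$, and $G(\pi)\supset\mathrm{Alt}(\mathcal A)$. By Lemma 6.1, $N$ contains a 3-cycle. For $d\ge3$, the normal closure of a 3-cycle in $\mathrm{Alt}(\mathcal A)$ is the whole group. Hence the image of $(\Phi,r)$ contains $\{1\}\times\mathrm{Alt}(\mathcal A)$.

By Lemma 2.2, this image is contained in $\{(g,f):\varepsilon(g)=\operatorname{sgn}f\}$. By (R3), it projects onto $\pi_1(\mathcal M)$. It therefore equals that set.

The fundamental group of the labeled diagram is $\ker r$, so its image is $\ker\varepsilon$. We determined in §5 when $\varepsilon$ is trivial, which gives the stated index. ∎
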